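\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,bbm,mathrsfs}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\title{Leibniz cohomology in positive characteristic and the nilpotent cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{THM}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\kk}{\mathbbm{k}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ttt}{\mathfrak{t}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\Lc}{\check{\mathsf{L}}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Nt}{\widetilde{\mathcal{N}}}
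\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\RG}{\mathbb{R}\Gamma}
\newcommand{\lot}{\otimes^{\mathbb{L}}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Leib}{\mathsf{Leib}}
\newcommand{\sym}{^{\mathrm{s}}}
\newcommand{\asym}{^{\mathrm{a}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\Rep}{\mathrm{Rep}}

\begin{document}

\begin{abstract}
The semisimple Lie algebras of characteristic $p$ with vanishing Leibniz homology are classified, for every prime $p$. For the Lie algebra of a simple algebraic group, with $p$ greater than the Coxeter number, Leibniz cohomology is identified with the derived fibre, at the vertex of the nilpotent cone, of the cohomology of the Frobenius kernel. These are the modular counterparts of the vanishing theorems of Ntolo, Pirashvili and Loday.
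\end{abstract}

\maketitle

\section{Introduction}

The Leibniz (co)homology of a Lie algebra $\g$, in the sense of Loday and Pirashvili \cite{LP93}, is calculated using the tensor powers of $\g$, so it has no reason to be bounded. Nevertheless, Ntolo \cite{Nto} and Pirashvili \cite{Pir94} proved that, if $\g$ is semisimple of characteristic zero, then
\[
HL_n(\g)=0 \quad\text{and}\quad HL^n(\g;M\sym)=0 \qquad \text{for all } n>0,
\]
where $M$ is a finite-dimensional $\g$-module and $M\sym$ is the associated symmetric Leibniz module. A Lie algebra with the first property will be called {\em Leibniz-acyclic}.

This vanishing underlies the calculation of $\Ext$ between Leibniz modules in \cite{LP96}. Powell \cite{Pow} showed that part of that calculation works over any field. Namely, $\Ext$ between two symmetric modules, or two antisymmetric modules, is the direct sum of a Lie algebra $\Ext$ group and a {\em mixed} group $\Ext^{*-1}_\Leib(N_1\asym,N_2\sym)$. The mixed groups are left undetermined.

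In characteristic $p$, the vanishing theorem is false already for $\mathfrak{sl}_2$, as Feldvoss and Wagemann observed \cite[Section 4]{FW}. The earlier work known to the author, such as \cite{DA}, concerns low degrees or particular algebras. Two questions arise: which semisimple Lie algebras remain Leibniz-acyclic, and what replaces the vanishing theorem with coefficients?

For an irreducible root system, write $f$ for the index of connection, $r\in\{1,2,3\}$ for the ratio of the squared root lengths and $h^\vee$ for the dual Coxeter number. The first question has the following answer.

\begin{THM}\label{THM:class}
(Theorem \ref{thm:class}.) Let $\g$ be a finite-dimensional Lie algebra with no non-zero abelian ideal, over an algebraically closed field of characteristic $p>0$. Then $\g$ is Leibniz-acyclic if and only if it is a product of Chevalley algebras, each of which satisfies $p\nmid f r h^\vee$.
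\end{THM}

Explicitly, $p$ must not divide the following integer:
\[
\begin{array}{c|c|c|c|c|c}
A_n & B_n & C_n & D_n & G_2,\ F_4,\ E_6,\ E_7 & E_8\\
\hline
n+1 & 2(2n-1) & 2(n+1) & 2(n-1) & 6 & 30
\end{array}
\]
The proof does not use the classification of simple modular Lie algebras. In particular, it applies when $p$ is $2$ or $3$.

The answer to the second question is geometric. Let $G$ be a simple, simply connected algebraic group with Lie algebra $\g$, and suppose that $p$ exceeds the Coxeter number $h$. The cohomology algebra of the Frobenius kernel $G_1$ is the ring $\kk[\NN]$ of functions on the nilpotent cone, with linear functions in degree two \cite{AJ,FP}. Achar and Riche \cite{AR} constructed a functor $\Psi$ from complexes of equivariant coherent sheaves on the Springer resolution $\Nt$ to complexes of $G$-modules (see Section \ref{subsect:springer}).

\begin{THM}\label{THM:cone}
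(Theorems \ref{thm:ss} and \ref{thm:fibre}.) Suppose that $p>h$.
\begin{enumerate}
\item For every finite-dimensional restricted $\g$-module $M$, there is a natural spectral sequence
\[
\Tor_i^{\kk[\NN]}\big(H^*(G_1;M),\kk\big)_j\ \Rightarrow\ HL^{j-i}(\g;M\sym).
\]
\item If $M\cong\Psi(\FF)$, then
\[
HL^n(\g;M\sym)\ \cong\ \bigoplus_j H^{n-j}\big(\kk\lot_{\kk[\NN]}\RG(\Nt,\FF)\big)_j .
\]
Every simple, Weyl, induced or indecomposable tilting $G$-module $M$ is either of this form or satisfies $HL^*(\g;M\sym)=0$.
\end{enumerate}
\end{THM}

Thus the failure of the vanishing theorem reflects the singularity of $\NN$ at the origin. This singularity is a complete intersection of codimension equal to the rank $\ell$ of $G$, which suggests the following. Write $e_1,\dots,e_\ell$ for the exponents of $G$.

\begin{THM}\label{THM:growth}
(Theorems \ref{thm:gap} and \ref{thm:growth}.) Suppose that $p>h$ and let $M,N_1,N_2$ be finite-dimensional $\g$-modules.
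\begin{enumerate}
\item If $H^*(\g;M/M^\g)=0$, then $HL^n(\g;M\sym)=0$ for all $n>0$. Otherwise, $HL^n(\g;M\sym)\neq0$ for infinitely many $n$.
\item The Poincar\'e series of $HL^*(\g;M\sym)$ has the form $P(t)/\prod_{i=1}^{\ell}(1-t^{2e_i})$, with $P$ a polynomial. For some simple module $M$, it has a pole of order $\ell$ at $t=1$.
\item The Poincar\'e series of $\Ext^*_\Leib(N_1\asym,N_2\sym)$, $\Ext^*_\Leib(N_1\sym,N_2\sym)$ and $\Ext^*_\Leib(N_1\asym,N_2\asym)$ have the same form. For any two finite-dimensional Leibniz modules, the dimension of $\Ext^n_\Leib$ is $O(n^{\ell-1})$.
\end{enumerate}
\end{THM}

The mixed groups are calculated from Chevalley--Eilenberg cochains in Theorem \ref{thm:tor}; this completes Powell's splitting for all of the algebras of Theorem \ref{THM:class}.

Theorems \ref{THM:cone} and \ref{THM:growth} rest on one observation: for a Leibniz-acyclic algebra, the Leibniz complex is an idempotent functor, the projection onto complexes with trivial action on homology. The same complex performs this projection for modules over $U(\g)$ and over the restricted enveloping algebra, and this is the link with $G_1$. The description of such a projection by $\Tor$ over a cochain algebra is the cellularization method of Dwyer, Greenlees and Iyengar \cite{DGI}; Benson's squeezed resolutions \cite{Ben} are an analogue for finite groups. The rationality argument follows Gulliksen \cite{Gul}.

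One limitation should be stated. Pirashvili \cite{Pir13} conjectured that, in characteristic zero, a finite-dimensional Leibniz-acyclic Lie algebra is semisimple (see also \cite{BW}). This is not proved here. A counterexample would specialize to all large characteristics, so removing the hypothesis on abelian ideals from Theorem \ref{THM:class} is at least as hard as the conjecture.

\subsection{Conventions and Notation}

\begin{enumerate}
\item $\kk$ is a field, assumed algebraically closed of characteristic $p>0$ in Sections \ref{subsect:springer} and \ref{sect:class}--\ref{sect:growth}. Vector space duality is written $(-)^\sharp$.
\item $\g$ is a finite-dimensional Lie algebra and $U=U(\g)$. If $\g$ is restricted, $u$ is its restricted enveloping algebra.
\item A $\g$-module is a right $U$-module; left modules are converted using the antipode. A module is {\em trivial} if $\g$ acts by zero.
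\item $\Ext_\Leib$ is calculated in the category of all Leibniz modules over $\g$. The symmetric and antisymmetric Leibniz modules attached to a $\g$-module $N$ are $N\sym$ and $N\asym$, as in \cite{Pow}.
\item $X[1]$ is the homological suspension of $X$. The notation $X\simeq0$ means that $X$ has zero homology.
\end{enumerate}

\tableofcontents

\section{Background}

This Section fixes a model for the Leibniz complex and states the results on algebraic groups that are required.

\subsection{The Leibniz complex}

\begin{defn}
For $X$ a bounded below chain complex of $\g$-modules, let $\LL X=\bigoplus_{n\geq0}X\otimes\g^{\otimes n}$, with the diagonal action and with each factor $\g$ in degree one. The differential of $X$ is extended to $\LL X$ by
\begin{equation}\label{eqn:d}
d(c\otimes x)=dc\otimes x+(-1)^{|c|}\,cx,\qquad c\in\LL X,\ x\in\g .
\end{equation}
Write $\eta:X\rightarrow\LL X$ for the inclusion.
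\end{defn}

The following is essentially contained in \cite[Section 3]{LP93}.

\begin{lem}\label{lem:L}
$\LL X$ is a complex of $\g$-modules with trivial homology modules. The functor $\LL$ is exact and preserves quasi-isomorphisms. If $\g$ is restricted (respectively, is the Lie algebra of an algebraic group $G$), then $\LL$ takes complexes of $u$-modules (respectively, $G$-modules) to complexes of the same kind.
\end{lem}

\begin{proof}
That $d$ is $\g$-linear follows by induction on $n$ from the identity $c[x,y]=(cx)y-(cy)x$; a second induction gives $d^2=0$. By \eqref{eqn:d}, the map $c\mapsto(-1)^{|c|}c\otimes x$ is a null-homotopy for the action of $x$. The filtration of $\LL X$ by the number of factors $\g$ has subquotients $X\otimes\g^{\otimes n}[n]$, so quasi-isomorphisms are preserved. The remaining statements are clear.
\end{proof}

\begin{nota}
For $X$ a bounded complex of finite-dimensional modules, write $\Lc X$ for the cochain complex $(\LL(X^\sharp))^\sharp$ and $\varepsilon:\Lc X\rightarrow X$ for the dual of $\eta$.
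\end{nota}

By definition, $HL_*(\g)=H_*(\LL\kk)$. By \cite[Section 6]{Pow}, for a module $N$, the complex $\LL N$ is the value on $N\asym$ of the derived left adjoint to $(-)\sym$. Together with the duality statements given there, this yields
\begin{equation}\label{eqn:identify}
\Ext^*_\Leib(N_1\asym,N_2\sym)\cong\Ext^*_U(\LL N_1,N_2),\qquad HL^*(\g;M\sym)\cong H^*(\Lc M),
\end{equation}
for $M$ finite-dimensional.

\subsection{The Frobenius kernel and the Springer resolution}\label{subsect:springer}

Let $G$ be simple and simply connected, with $\g=\Lie\,G$, and suppose that $p>h$. Write $\Fr:G\rightarrow\dot G$ for the Frobenius morphism, $\NN$ for the nilpotent cone of $\dot G$ and $\Nt\rightarrow\NN$ for the Springer resolution. Grade $R:=\kk[\NN]$ so that linear functions have degree two. The following facts are standard.

\begin{enumerate}
\item[(F1)] $R$ is a normal domain. It is the quotient of a polynomial algebra on $\dim\g$ generators of degree two by a regular sequence of elements of degrees $2e_i+2$, $1\leq i\leq\ell$ \cite[Sections 7 and 8]{Jan04}.
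\item[(F2)] $\RG(\Nt,\OO)\cong R$ \cite[Chapter 5]{BK}.
\item[(F3)] $H^*(G_1;\kk)=H^*(u;\kk)$ is isomorphic to $R$ as a graded algebra \cite{AJ}, \cite[II.12]{Jan03}.
\end{enumerate}

Let $\DD$ be the bounded derived category of $\dot G\times\mathbb{G}_m$-equivariant coherent sheaves on $\Nt$. Write $\langle1\rangle$ for the shift that raises the internal degree by one, and set $\OO_j:=\OO\langle j\rangle[j]$. Let $\Rep_\varnothing(G)$ be the category of finite-dimensional $G$-modules whose composition factors have highest weights of the form $w\rho-\rho+p\nu$, with $w$ in the Weyl group and $\nu$ a weight.

\begin{thm}\label{thm:AR}
\cite[Sections 1.2, 1.4 and 1.5]{AR}
There is a triangulated functor $\Psi:\DD\rightarrow D^b\Rep_\varnothing(G)$ with the following properties.
\begin{enumerate}
\item $\Psi(V\otimes\OO_j)\cong\Fr^*V$, for $V$ a finite-dimensional $\dot G$-module and $j\in\ZZ$.
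\item $\Psi$ induces isomorphisms $\bigoplus_j\Hom_\DD(\mathcal{E}\langle j\rangle[j],\FF)\cong\Hom(\Psi\mathcal{E},\Psi\FF)$.
\item The simple, Weyl, induced and indecomposable tilting modules of $\Rep_\varnothing(G)$ lie in the essential image of $\Psi$.
\end{enumerate}
\end{thm}

\section{The Leibniz complex as a localization}\label{sect:loc}

This Section shows that $\LL$ is idempotent when $\g$ is Leibniz-acyclic, and deduces formulae for Leibniz cohomology. The field is arbitrary. The letter $A$ denotes either $U$ or, if $\g$ is restricted, $u$.

\subsection{A splitting}

\begin{defn}
A {\em contraction} of a complex $X$ of $\g$-modules is a $\g$-linear map $\sigma:X\otimes\g\rightarrow X$ of degree one such that $d\sigma(c\otimes x)=\sigma(dc\otimes x)+(-1)^{|c|}cx$.
\end{defn}

For example, $\LL Y$ has the contraction $c\otimes x\mapsto c\otimes x$, and $\kk$ has the zero contraction. In the latter case, the following is the splitting of $\LL\kk$ used in \cite{Pir94,Pow}.

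\begin{lem}\label{lem:split}
Let $X$ be bounded below, with contraction $\sigma$. The inclusion $\eta$ has a retraction $\mu:\LL X\rightarrow X$, a morphism of complexes of $\g$-modules, determined by $\mu(c\otimes x)=\sigma(\mu c\otimes x)$. Its kernel is isomorphic to $\LL(X\otimes\g[1])$.
\end{lem}

\begin{proof}
The map $\mu$ is $\g$-linear, and induction on the number of factors $\g$ gives
\[
d\mu(c\otimes x)=\sigma(\mu dc\otimes x)+(-1)^{|c|}\mu(cx)=\mu d(c\otimes x).
\]
Define $j:\LL(X\otimes\g[1])\rightarrow\LL X$ by
\[
j(c\otimes x\otimes w)=c\otimes x\otimes w-\sigma(c\otimes x)\otimes w,\qquad c\in X,\ x\in\g,\ w\in\g^{\otimes n}.
\]
On $X\otimes\g[1]$, this is a chain map, since the two terms $(-1)^{|c|}cx$ cancel. As $j$ is $\g$-linear and commutes with $-\otimes y$ for $y\in\g$, it is a chain map by \eqref{eqn:d}. Clearly $\mu j=0$. The composite of $j$ with $\LL X\rightarrow\LL X/X$ is unitriangular for the filtration by the number of factors $\g$, hence bijective. So $j$ is an isomorphism onto $\ker\mu$.
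\end{proof}

The next result is due to Pirashvili for $A=U$ (see \cite{Pir94,Pir13}). The proof below also treats $A=u$.

\begin{prop}\label{prop:criterion}
Let $Y$ be a bounded below complex of $A$-modules.
\begin{enumerate}
\item If $H_*(\g;Y)=0$, then $\LL Y\simeq0$.
\item If $\g$ is Leibniz-acyclic and $\LL Y\simeq0$, then $\Ext^*_A(Y,\kk)=0$.
\item The following are equivalent: $\g$ is Leibniz-acyclic; $\LL\g\simeq0$; $H_*(\g;\g)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Suppose that $H=H_m(\LL Y)$ is the lowest non-zero homology module. Let $q:\LL Y\rightarrow X$ be the quotient by the boundaries of degree $m$ and all elements of degree $>m$. Then $X$ is quasi-isomorphic to $H[m]$, and $q$ is an isomorphism on $H_m$. Since the contraction raises degree, $X$ inherits a contraction from $\LL Y$, and $q=\mu\circ\LL(q\eta)$.

As $H$ is trivial, the morphisms $Y\rightarrow H[m]$ in the derived category of $U$ form the group $\Hom_\kk(H_m(\g;Y),H)=0$. Thus $q\eta$ is zero in the derived category, hence so is $q$. This is a contradiction.

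(2) Let $\varphi:Y\rightarrow\kk[n]$ be a morphism in the derived category of $A$. By naturality, $\eta\circ\varphi=\LL(\varphi)\circ\eta=0$. Since $\eta:\kk[n]\rightarrow\LL(\kk[n])$ is a quasi-isomorphism, $\varphi=0$.

(3) Lemma \ref{lem:split} gives $\LL\kk\cong\kk\oplus\LL(\g[1])$, so the first two conditions are equivalent. For the third, apply (1) and (2) to $Y=\g$, using $\Ext^*_U(\g,\kk)\cong H_*(\g;\g)^\sharp$.
\end{proof}

\begin{prop}\label{prop:local}
Suppose that $\g$ is Leibniz-acyclic.
\begin{enumerate}
\item For $Y$ a bounded below complex of $\g$-modules, $\LL\eta:\LL Y\rightarrow\LL\LL Y$ is a quasi-isomorphism.
\item For $X$ a bounded complex of finite-dimensional $A$-modules, $\varepsilon$ induces an isomorphism $H^*(A;\Lc X)\cong H^*(A;X)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) For a trivial module $H$, one has $\LL(H\otimes\g)=H\otimes\LL\g\simeq0$. Hence $\LL(Z\otimes\g)\simeq0$ for every bounded complex $Z$ with trivial homology modules. This extends to bounded below $Z$, since the part of $\LL(Z\otimes\g)$ in degrees $\leq n$ depends only on the part of $Z$ in degrees $\leq n$.

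Take $Z=\LL Y$. By Lemma \ref{lem:split}, $\mu:\LL\LL Y\rightarrow\LL Y$ is a quasi-isomorphism. Since $\mu\circ\LL\eta$ is the identity, the result follows.

(2) Take $Y=X^\sharp$. By (1) and the exactness of $\LL$, one has $\LL(\LL Y/Y)\simeq0$. Proposition \ref{prop:criterion}(2) shows that $\eta$ induces $\Ext^*_A(\LL Y,\kk)\cong\Ext^*_A(Y,\kk)$. This is the required statement, as $\Ext^*_A(Z,\kk)\cong H^*(A;Z^\sharp)$.
\end{proof}

\subsection{Formulae for Leibniz cohomology and $\Ext$}

Write $C^*(A;X)$ for the Chevalley--Eilenberg cochain complex if $A=U$, and for the reduced cobar complex if $A=u$. The cup product makes $C^*(A):=C^*(A;\kk)$ an augmented differential graded algebra and $C^*(A;X)$ a bimodule over it. Differential $\Tor$ is graded by the total cohomological degree.

\begin{thm}\label{thm:tor}
Suppose that $\g$ is Leibniz-acyclic. For $M$ a finite-dimensional $A$-module and $N_1,N_2$ finite-dimensional $\g$-modules, there are natural isomorphisms
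\begin{eqnarray*}
HL^*(\g;M\sym)&\cong&\Tor^{C^*(A)}\big(C^*(A;M),\kk\big),\\
\Ext^*_\Leib(N_1\asym,N_2\sym)&\cong&\Tor^{C^*(U)}\big(C^*(U;N_1^\sharp),C^*(U;N_2)\big).
\end{eqnarray*}
\end{thm}

\begin{proof}
For $X$ a cochain complex of $A$-modules in non-negative degrees, projection onto $0$-cochains and the cup product give natural maps
\[
C^*(A;X)\lot_{C^*(A)}\kk\rightarrow X,\qquad
C^*(U;X)\lot_{C^*(U)}C^*(U;N_2)\rightarrow C^*(U;X\otimes N_2).
\]
These are quasi-isomorphisms if $X$ is a trivial module placed in a single degree. All four functors of $X$ are exact, preserve quasi-isomorphisms and commute with increasing unions. Writing $X$ as the union of its truncations $\tau^{\leq n}X$ shows that the maps are quasi-isomorphisms whenever the cohomology modules of $X$ are trivial.

Apply this to $X=\Lc M$ for the first map and to $X=\Lc(N_1^\sharp)=(\LL N_1)^\sharp$ for the second. By \eqref{eqn:identify}, the targets calculate $HL^*(\g;M\sym)$ and $\Ext^*_\Leib(N_1\asym,N_2\sym)$. By Proposition \ref{prop:local}(2), $X$ may be replaced in the sources by $M$ and by $N_1^\sharp$ respectively.
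\end{proof}

\begin{thm}\label{thm:gap}
Let $\g\neq0$ be Leibniz-acyclic and $M$ a finite-dimensional $\g$-module.
\begin{enumerate}
\item $HL^n(\g;M\sym)=0$ for all $n>0$ if and only if $H^*(\g;M/M^\g)=0$.
\item If $HL^b(\g;M\sym)\neq0$ with $b>0$, then $HL^{b'}(\g;M\sym)\neq0$ for some $b'$ with $b<b'<b+\dim\g$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) One has $H^0(\Lc M)=M^\g$. If the higher cohomology is zero, Proposition \ref{prop:local}(2) shows that $M^\g\subset M$ induces an isomorphism on $H^*(\g;-)$, so that $H^*(\g;M/M^\g)=0$. Conversely, this vanishing gives $\Lc(M/M^\g)\simeq0$, by Proposition \ref{prop:criterion}(1). Hence $\Lc M$ is quasi-isomorphic to $\Lc(M^\g)$, and so to $M^\g$.

(2) By Proposition \ref{prop:local}(2), the hypercohomology spectral sequence of $\Lc M$ takes the form
\[
E_2^{a,b}=H^a(\g;\kk)\otimes HL^b(\g;M\sym)\ \Rightarrow\ H^{a+b}(\g;M).
\]
Set $m=\dim\g$. Since $\g/[\g,\g]=HL_1(\g)=0$, the algebra $\g$ is unimodular, so $H^m(\g;\kk)=\kk$ and $E_2^{m,b}\neq0$. This term supports no differential, and the abutment is zero in degree $m+b$. It must therefore receive a non-zero differential from $E_s^{m-s,\,b+s-1}$, for some $2\leq s\leq m$.
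\end{proof}

\begin{rem}
For $\g$ semisimple of characteristic zero, Whitehead's theorem gives $H_*(\g;\g)=0$ and $H^*(\g;M/M^\g)=0$. Thus Proposition \ref{prop:criterion} and Theorem \ref{thm:gap} recover the results of Ntolo and Pirashvili.
\end{rem}

\section{Leibniz-acyclic Lie algebras in positive characteristic}\label{sect:class}

This Section proves Theorem \ref{THM:class}. By Proposition \ref{prop:criterion}(3), the problem is to decide when $H_*(\g;\g)=0$.

\subsection{Reduction to algebraic groups}

\begin{prop}\label{prop:group}
Let $\g$ be Leibniz-acyclic and let $G$ be the identity component of its automorphism group scheme. Then $\g$ has zero centre, $G$ is smooth with trivial scheme-theoretic centre, and $\mathrm{ad}:\g\rightarrow\Lie\,G$ is an isomorphism. If $\g$ has no non-zero abelian ideal, then $G$ is a product of simple groups of adjoint type.
\end{prop}

\begin{proof}
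Since $\g$ is perfect, it is unimodular. Poincar\'e duality \cite{Haz} gives $H^n(\g;\g)\cong H_{\dim\g-n}(\g;\g)=0$ for all $n$. The cases $n=0,1$ state that $\g$ has zero centre and that $\mathrm{ad}:\g\rightarrow\mathrm{Der}(\g)=\Lie\,G$ is bijective.

The case $n=2$ gives smoothness, by the usual obstruction argument. Let $B\rightarrow B/\kk\delta$ be a small extension of local Artinian $\kk$-algebras. Let $\varphi$ be a $B$-linear automorphism of $\g\otimes B$ that is a Lie algebra morphism modulo $\delta$. Then
\[
\varphi^{-1}[\varphi x,\varphi y]-[x,y]=\delta\,c(x,y)
\]
for an alternating $2$-cocycle $c$ with values in $\g$. As $c$ is a coboundary, $\varphi$ can be changed by a multiple of $\delta$ to become a Lie algebra automorphism.

Under $\mathrm{ad}$, the adjoint representation of $G$ identifies with its faithful action on $\g$. The centre of $G$ acts trivially in the adjoint representation, hence is trivial.

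Finally, if the radical of $G$ is non-trivial, the last non-trivial term of its derived series is a smooth, connected, commutative normal subgroup. Its Lie algebra is a non-zero abelian ideal of $\g$. In the absence of such ideals, $G$ is therefore semisimple, and it is adjoint since its centre is trivial.
\end{proof}

\subsection{Simple groups of adjoint type}

In this subsection, $G$ is simple of adjoint type and $\g=\Lie\,G$. Fix a maximal torus $T$, with Lie algebra $\ttt$, root system $\Phi$ and Weyl group $W$. The character group of $T$ is the root lattice $Q$. Write $\theta$ for the highest root and $\rho$ for half the sum of the positive roots. Normalize the inner product by $(\theta,\theta)=2$, so that $(\rho,\theta)=h^\vee-1$.

If $p\nmid f$, the simply connected cover of $G$ induces an isomorphism of Lie algebras, so that $\g$ is the reduction of the Chevalley Lie ring $\g_\ZZ$. The first Lemma is the classical Casimir argument, with some care required at $p=2$.

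\begin{lem}\label{lem:casimir}
If $p\nmid frh^\vee$, then $H_*(\g;\g)=0$.
\end{lem}

\begin{proof}
Take a Chevalley basis $\{x_\alpha,h_i\}$, with $[x_\alpha,x_{-\alpha}]=h_\alpha$, and let $\omega_i$ be the fundamental weights. Half of the Casimir element of $U(\g_{\mathbb{Q}})$ is
\[
\Omega=\frac12\sum_{i,j}(\omega_i,\omega_j)\,h_ih_j+\sum_{\alpha>0}\frac{(\alpha,\alpha)}{2}\Big(x_{-\alpha}x_\alpha+\frac12h_\alpha\Big).
\]
It is central, acts by zero on the trivial module, and acts by $\frac12(\theta,\theta+2\rho)=h^\vee$ on the adjoint module.

The element $\Omega$ is defined over $\ZZ_{(p)}$. For $p$ odd, this is because the denominators divide a power of $2fr$. For $p=2$, the hypothesis forces $\Phi$ to be of type $A_{n-1}$ with $n$ odd. Then $(\omega_i,\omega_i)=i(n-i)/n$ and $\sum_{\alpha>0}h_\alpha=\sum_i i(n-i)h_i$, where each $i(n-i)$ is even, and the terms $h_ih_j$ with $i\neq j$ occur twice.

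The reduction of $\Omega$ is central in $U$. It acts on $\Tor^U_*(\g,\kk)$ both by $h^\vee\neq0$ and by zero, whence the result.
\end{proof}

\begin{lem}\label{lem:euler}
If $\theta+\rho-v\rho\in pQ$ for some $v\in W$, then $H_*(\g;\g)\neq0$.
\end{lem}

\begin{proof}
Suppose that $C=\g\otimes\Lambda^*\g$, the Chevalley--Eilenberg chain complex, has zero homology. It is the direct sum of its $T$-weight spaces $C_\nu$. Take $\nu\in pQ$, so that $\ttt$ acts by zero on $C_\nu$. Cartan's formula
\[
d(c\wedge x)=dc\wedge x+(-1)^{|c|}cx
\]
shows that $d$ is $\Lambda^*\ttt$-linear on $C_\nu$, which is a free graded $\Lambda^*\ttt$-module. Set
\[
\overline C_\nu:=C_\nu/(C_\nu\wedge\ttt)=\big(\g\otimes\Lambda^*(\g/\ttt)\big)_\nu .
\]

This complex has zero homology. Indeed, suppose that $m$ is least such that $H_m(\overline C_\nu)\neq0$. The subcomplex $C_\nu\wedge\ttt$ has a filtration with subquotients $\overline C_\nu\otimes\Lambda^j\ttt[j]$, $j\geq1$, so it has no homology in degrees $\leq m$. Then $H_m(C_\nu)\cong H_m(\overline C_\nu)\neq0$, a contradiction.

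Consequently, the Euler characteristic of $\overline C_\nu$ is zero for every $\nu\in pQ$. Set $\lambda=\theta+\rho$. The character of $\g$ does not depend on $p$, so Weyl's formulae identify this Euler characteristic with the coefficient of $e^\nu$ in
\begin{equation}\label{eqn:euler}
\mathrm{ch}(\g)\prod_{\alpha\in\Phi}(1-e^\alpha)=\sum_{w,v\in W}\sgn(v)\,e^{w(\lambda-v\rho)} .
\end{equation}

The terms of \eqref{eqn:euler} with exponent in $pQ$ are those for which $v$ belongs to $\Sigma=\{v\mid\lambda-v\rho\in pQ\}$. By hypothesis, $\Sigma$ is non-empty, so it is a coset $v_0W'$ of $W'=\{v\mid v\rho-\rho\in pQ\}$. The group $W'$ is the image in $W$ of the stabilizer of $\rho$ in the affine Weyl group $W\ltimes pQ$, hence it is generated by reflections \cite[V.3.3]{Bou}.

Both $\rho$ and $v_0^{-1}\lambda$ are regular for $W'$. Hence the function $v\mapsto(v_0^{-1}\lambda,v\rho)$ on $W'$ attains its minimum exactly once, namely when the two vectors lie in opposite chambers for $W'$. Equivalently, $|\lambda-v\rho|$ attains its maximum on $\Sigma$ at a unique element $v_1$. For $\nu=\lambda-v_1\rho\in pQ$, the coefficient of $e^\nu$ in \eqref{eqn:euler} is therefore $\sgn(v_1)\,|\mathrm{Stab}_W(\nu)|\neq0$. This is a contradiction.
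\end{proof}

\begin{prop}\label{prop:adjoint}
The Lie algebra $\g=\Lie\,G$ is Leibniz-acyclic if and only if $p\nmid frh^\vee$.
\end{prop}

\begin{proof}
Sufficiency is Lemma \ref{lem:casimir}. For necessity, there are three cases.

If $p\mid f$, the coroots do not span $\ttt$. Since $[\g,\g]$ is contained in the span of the coroots and the root spaces, $\g$ is not perfect.

If $p\mid h^\vee$, then $\theta+\rho-s_\theta\rho=h^\vee\theta\in pQ$, so Lemma \ref{lem:euler} applies.

If $p\mid r$ and $p\nmid f$, then $(\Phi,p)$ is $(G_2,3)$ or $(F_4,2)$. With the numbering of \cite{Bou}, $\theta+\rho-s_2\rho=\theta+\alpha_2$ is equal to $3\alpha_1+3\alpha_2$ in the first case and to $2\alpha_1+4\alpha_2+4\alpha_3+2\alpha_4$ in the second. Lemma \ref{lem:euler} applies again.
\end{proof}

\subsection{The classification}

\begin{thm}\label{thm:class}
A finite-dimensional Lie algebra with no non-zero abelian ideal is Leibniz-acyclic if and only if it is a product of Chevalley algebras $\g_\ZZ\otimes\kk$, each of which satisfies $p\nmid frh^\vee$.
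\end{thm}

\begin{proof}
The K\"unneth formula gives $H_*(\g_1\times\g_2;\g_1)\cong H_*(\g_1;\g_1)\otimes H_*(\g_2;\kk)$. By Proposition \ref{prop:criterion}(3), a product is thus Leibniz-acyclic if and only if each factor is. Now apply Propositions \ref{prop:group} and \ref{prop:adjoint}.
\end{proof}

\begin{cor}
Let $\g_\ZZ$ be the Chevalley Lie ring of an irreducible root system. The groups $HL_n(\g_\ZZ)$, $n>0$, are finite. A prime $p$ divides the order of at least one of them if and only if $p\mid frh^\vee$.
\end{cor}

\begin{proof}
The groups are finitely generated. By the universal coefficient theorem, it suffices to show that $\g_\ZZ\otimes\overline{\mathbb{F}}_p$ is Leibniz-acyclic exactly when $p\nmid frh^\vee$. If $p\nmid f$, this is Proposition \ref{prop:adjoint}. If $p\mid f$, the algebra has non-zero centre, and Proposition \ref{prop:group} applies.
\end{proof}

\section{The fibre at the vertex of the nilpotent cone}\label{sect:cone}

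This Section proves Theorem \ref{THM:cone}. From now on, $G$ is as in Section \ref{subsect:springer}. Since $p>h$, the prime $p$ does not divide $frh^\vee$, so $\g$ is Leibniz-acyclic.

\subsection{Restricted modules}

\begin{thm}\label{thm:ss}
For $M$ a finite-dimensional restricted $\g$-module, there is a natural convergent spectral sequence
\[
\Tor_i^R\big(H^*(G_1;M),\kk\big)_j\ \Rightarrow\ HL^{j-i}(\g;M\sym).
\]
In particular, if $M$ is an indecomposable $G$-module that is not in $\Rep_\varnothing(G)$, then $HL^*(\g;M\sym)=0$.
\end{thm}

\begin{proof}
This is the Eilenberg--Moore spectral sequence for the differential $\Tor$ of Theorem \ref{thm:tor}, with $A=u$; the $E_2$-page is identified by (F3). Since $R$ is generated in degree two, $\Tor_i$ lies in internal degrees $j\geq2i$. Hence there are only finitely many terms in each total degree.

For the last statement, the linkage principles for $G$ and $G_1$ \cite[II.6, II.9]{Jan03} give $H^*(G_1;M)=0$.
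\end{proof}

\begin{exam}
Let $G=SL(V)$, with $\dim V=n\geq2$ and $p>n$. Then
\[
\dim HL^m\big(\mathfrak{sl}_n;(S^pV)\sym\big)=
\begin{cases}
n& m\equiv0,1\pmod{2n-2},\\
0&\text{otherwise,}
\end{cases}
\]
for $m\geq0$. To see this, use the isomorphism of graded $R$-modules $H^*(G_1;S^pV)\cong\Gamma(\Nt,\OO(\omega_1))$ of \cite{AJ,KLT}.

Let $x$ be the generic nilpotent matrix, viewed as an endomorphism of $R^n$. The pair $(x,\mathrm{adj}(x))$ is a matrix factorization of $\det$, which is the last term of the regular sequence in (F1). Hence $\mathrm{coker}(x)$ is maximal Cohen--Macaulay, so reflexive, and it has a periodic minimal resolution with maps alternately of degree $2$ and $2n-2$. The line bundle $\OO(\omega_1)$ is the top quotient of the tautological flag, which gives a map $\mathrm{coker}(x)\rightarrow\Gamma(\Nt,\OO(\omega_1))$. This is an isomorphism over the regular orbit, whose complement has codimension two. As the target is torsion-free, the map is an isomorphism.

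Thus $\Tor_{2i}$ and $\Tor_{2i+1}$ have dimension $n$ and lie in total degrees $(2n-2)i$ and $(2n-2)i+1$ respectively. A differential raises the total degree and lowers the homological degree, so the spectral sequence collapses.
\end{exam}

\subsection{Modules arising from coherent sheaves}

For $\FF\in\DD$, the object $\RG(\Nt,\FF)$ is a bounded complex of $\dot G$-equivariant graded $R$-modules with finitely generated cohomology. Define cohomological functors from $\DD$ to $\dot G$-modules by
\[
\mathbf{H}^n(\FF)=\bigoplus_jH^{n-j}(\Nt,\FF)_j,\qquad
\mathbf{T}^n(\FF)=\bigoplus_jH^{n-j}\big(\kk\lot_R\RG(\Nt,\FF)\big)_j,\qquad
\mathbf{S}^n(\FF)=H^n(\Lc\Psi\FF).
\]
The last of these is a $G$-module on which $\g$ acts by zero, hence is a $\dot G$-module. Each $\mathbf{H}^n(\FF)$ is finite-dimensional, and $\mathbf{H}^n(\FF)=0$ for $n\ll0$. The proof that $\mathbf{S}$ and $\mathbf{T}$ agree proceeds by showing that they obey the same recursion.

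\begin{lem}\label{lem:axioms}
Let $\mathbf{K}$ be either $\mathbf{S}$ or $\mathbf{T}$.
\begin{enumerate}
\item For $V$ a finite-dimensional $\dot G$-module, $\mathbf{K}^*(V\otimes\OO_j)$ is $V$, concentrated in degree zero.
\item If $\mathbf{H}^m(\FF)=0$ for all $m\leq n$, then $\mathbf{K}^m(\FF)=0$ for all $m\leq n$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\mathbf{T}$, this follows from (F2). For $\mathbf{S}$, it follows from Theorem \ref{thm:AR}(1), since $\Lc(\Fr^*V)=\Fr^*V\otimes\Lc\kk$ and $\g$ is Leibniz-acyclic.

(2) The hypothesis states that $H^q(\Nt,\FF)$ lies in internal degrees $>n-q$. Hence $\Tor^R_i(\kk,H^q(\Nt,\FF))$ lies in internal degrees $j>n-q+2i$. It contributes to $\mathbf{T}^m(\FF)$ for $m=q-i+j>n$, which proves the statement for $\mathbf{T}$.

For $\mathbf{S}$, set $X=\Psi\FF$. Theorem \ref{thm:AR} gives, for $V$ a finite-dimensional $\dot G$-module,
\[
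\Hom(\Fr^*V,X[m])\cong\bigoplus_j\Hom_\DD(V\otimes\OO_j,\FF[m])\cong\bigoplus_j\Hom_{D(\dot G)}\big(V,\RG(\Nt,\FF)_j[m-j]\big).
\]
This is zero for $m\leq n$, since $\RG(\Nt,\FF)_j$ has no cohomology in degrees $\leq n-j$.

Now let $m$ be least such that $H^m(\Lc X)\neq0$; if there is none, there is nothing to prove. By Proposition \ref{prop:local}(2) with $A=u$, one has $H^i(G_1;X)=0$ for $i<m$, whereas $V:=H^m(G_1;X)$ is non-zero and finite-dimensional. The Lyndon--Hochschild--Serre spectral sequence for $G_1\subset G$ gives $\Hom(\Fr^*V,X[m])\cong\Hom_{\dot G}(V,V)\neq0$. Therefore $m>n$.
\end{proof}

\begin{thm}\label{thm:fibre}
For $\FF\in\DD$ and $m\in\ZZ$, the $\dot G$-modules $\mathbf{S}^m(\FF)$ and $\mathbf{T}^m(\FF)$ are isomorphic. In particular, if $\Psi\FF$ is isomorphic to a module $M$, then
\[
HL^m(\g;M\sym)\cong\bigoplus_jH^{m-j}\big(\kk\lot_R\RG(\Nt,\FF)\big)_j .
\]
\end{thm}

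\begin{proof}
Choose $n$ such that $\mathbf{H}^i(\FF)=0$ for $i<n$. The proof is by induction on $m-n$, for all $\FF$ simultaneously. If $m<n$, both modules are zero, by Lemma \ref{lem:axioms}(2).

Set $V_j=H^{n-j}(\Nt,\FF)_j$, so that $\mathbf{H}^n(\FF)=\bigoplus_jV_j$, a finite sum. The complex of $\dot G$-modules $\RG(\Nt,\FF)_j$ has no cohomology below degree $n-j$. Truncation therefore gives a morphism $V_j[j-n]\rightarrow\RG(\Nt,\FF)_j$, which is adjoint to a morphism $V_j\otimes\OO_j[-n]\rightarrow\FF$. Form the distinguished triangle
\[
\mathcal{P}:=\bigoplus_jV_j\otimes\OO_j[-n]\ \rightarrow\ \FF\ \rightarrow\ \FF'\ \rightarrow .
\]
By (F2), $\mathbf{H}^i(\mathcal{P})=\mathbf{H}^n(\FF)\otimes R_{i-n}$. This is zero for $i<n$ and for $i=n+1$, and it maps isomorphically to $\mathbf{H}^n(\FF)$ for $i=n$. Hence $\mathbf{H}^i(\FF')=0$ for $i\leq n$.

Let $\mathbf{K}$ be $\mathbf{S}$ or $\mathbf{T}$. By Lemma \ref{lem:axioms}, $\mathbf{K}^*(\mathcal{P})$ is $\mathbf{H}^n(\FF)$, concentrated in degree $n$, and $\mathbf{K}^i(\FF')=0$ for $i\leq n$. The long exact sequence yields
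\[
\mathbf{K}^n(\FF)\cong\mathbf{H}^n(\FF),\qquad\mathbf{K}^m(\FF)\cong\mathbf{K}^m(\FF')\quad\text{for }m>n .
\]
The first isomorphism settles the case $m=n$. The second reduces the case $m>n$ to the inductive hypothesis for $\FF'$, with $n$ replaced by $n+1$. The final statement follows from \eqref{eqn:identify}.
\end{proof}

Theorem \ref{THM:cone} now follows from Theorems \ref{thm:ss}, \ref{thm:fibre} and \ref{thm:AR}(3).

\section{Growth of Leibniz cohomology and $\Ext$}\label{sect:growth}

This Section completes the proof of Theorem \ref{THM:growth}, under the same hypotheses on $G$ and $p$. The first Lemma goes back to Friedlander and Parshall \cite{FP} for larger primes; a proof for $p>h$ is included.

\begin{lem}\label{lem:exterior}
There is a quasi-isomorphism of differential graded algebras $\Lambda:=\Lambda(y_1,\dots,y_\ell)\rightarrow C^*(U)$, where $|y_i|=2e_i+1$ and $\Lambda$ has zero differential.
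\end{lem}

\begin{proof}
The $p$-centre $Z\subset U$ is a central Hopf subalgebra, polynomial on $\dim\g$ generators, with Hopf quotient $u$. The associated spectral sequence is multiplicative and, by (F3), has the form
\[
E_2^{a,b}=R_a\otimes\Lambda^bE\ \Rightarrow\ H^{a+b}(\g;\kk),\qquad E=H^1(Z;\kk).
\]
Since $H^1(\g;\kk)=0$, the differential $d_2:E\rightarrow R_2$ is injective. It is bijective, as both spaces have dimension $\dim\g$. Hence $(E_2,d_2)$ is the Koszul complex on a minimal set of generators of $R$.

By (F1) and \cite{Tate}, $E_3$ is an exterior algebra on classes in $E_3^{2e_i,1}$. These are permanent cycles for degree reasons, so $E_3=E_\infty$. Choose cocycles $y_i\in C^*(U)=\Lambda^*\g^\sharp$ representing them. These have odd degree, so they define an algebra morphism $\Lambda\rightarrow C^*(U)$, and this is a quasi-isomorphism.
\end{proof}

\begin{thm}\label{thm:growth}
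Let $M,N_1,N_2$ be finite-dimensional $\g$-modules.
\begin{enumerate}
\item The Poincar\'e series of each of
\[
HL^*(\g;M\sym),\quad\Ext^*_\Leib(N_1\asym,N_2\sym),\quad\Ext^*_\Leib(N_1\sym,N_2\sym),\quad\Ext^*_\Leib(N_1\asym,N_2\asym)
\]
has the form $P(t)/\prod_{i=1}^\ell(1-t^{2e_i})$, with $P\in\ZZ[t]$.
\item For finite-dimensional Leibniz modules $M_1,M_2$, one has $\dim\Ext^n_\Leib(M_1,M_2)=O(n^{\ell-1})$.
\item There is a simple $G$-module $M$ such that the Poincar\'e series of $HL^*(\g;M\sym)$ has a pole of order $\ell$ at $t=1$. One may also take $M$ to be a simple $\g$-module.
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{thm:tor} and Lemma \ref{lem:exterior}, the first two graded spaces have the form $\Tor^\Lambda(X,Y)$, for finite-dimensional differential graded $\Lambda$-modules $X$ and $Y$. Let $D$ be the graded dual of $\kk[v_1,\dots,v_\ell]$, where $v_i$ has homological degree $2e_i$. The Koszul resolution of $\Lambda$ as a bimodule shows that $\Tor^\Lambda(X,Y)$ is the cohomology of $D\otimes X\otimes Y$, with differential
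\[
d_{X\otimes Y}+\sum_{i=1}^\ell v_i\otimes(y_i\otimes1-1\otimes y_i).
\]
The graded dual of this complex is a finitely generated differential graded module over $\kk[v_1,\dots,v_\ell]$. Its homology is therefore finitely generated, and the Hilbert--Serre theorem applies.

The other two cases follow from the splittings of \cite[Theorem 1]{Pow}:
\begin{eqnarray*}
\Ext^*_\Leib(N_1\sym,N_2\sym)&\cong&\Ext^*_U(N_1,N_2)\oplus\Ext^{*-1}_\Leib\big((N_1\otimes\g)\asym,N_2\sym\big),\\
\Ext^*_\Leib(N_1\asym,N_2\asym)&\cong&\Ext^*_U(N_1,N_2)\oplus\Ext^{*-1}_\Leib\big(N_1\asym,\Hom_\kk(\g,N_2)\sym\big),
\end{eqnarray*}
since $\Ext^*_U(N_1,N_2)$ is finite-dimensional.

(2) Every Leibniz module is an extension of a symmetric module by an antisymmetric one \cite{LP93}. By (1), it thus remains to treat $\Ext^*_\Leib(N_1\sym,N_2\asym)$. The distinguished triangle of \cite[Section 6.1]{Pow}, which relates the derived left adjoints to $(-)\asym$ and $(-)\sym$, gives an exact sequence
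\[
\Ext^{n-1}_\Leib\big(N_1\sym,\Hom_\kk(\g,N_2)\sym\big)\rightarrow\Ext^n_\Leib(N_1\sym,N_2\asym)\rightarrow\Ext^n_U(N_1,N_2).
\]
The bound follows from (1).

(3) Let $\FF$ be the structure sheaf of the zero section of $\Nt$. This section is the flag variety, so $\RG(\Nt,\FF)\cong\kk$. By Theorem \ref{thm:fibre}, $H^*(\Lc\Psi\FF)$ is $\Tor^R(\kk,\kk)$, with its total grading. By (F1) and \cite{Tate}, the Poincar\'e series of the latter is
\[
\frac{(1+t)^{\dim\g}}{\prod_{i=1}^\ell(1-t^{2e_i})}.
\]
The bounded complex $\Psi\FF$ is a finite iterated extension of shifts of simple $G$-modules. Hence this series is bounded, coefficient by coefficient, by a finite sum of shifts of the Poincar\'e series of $HL^*(\g;M\sym)$, with $M$ simple. One of these has a pole of order at least $\ell$ at $t=1$, and the order is exactly $\ell$ by (1). The same argument applies using composition factors over $\g$.
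\end{proof}

\end{document}
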